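\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bu}{{\bf u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Higher Dwork Congruences and Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
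The Dwork congruences of Samol and van Straten are statements about $2\times2$
determinants of constant terms of powers of a Laurent polynomial. We extend them
to determinants of every size, for every prime and without any condition on the
Newton polytope. The exponent of the modulus is read off from the Ehrhart series
and grows quadratically with the size. We show that it is optimal for every
polytope whose lattice points generate the lattice.
\end{abstract}

\maketitle

\section{Higher Dwork congruences}

\begin{definition}
Let $(a(m))_{m\in\N_0}$ be a sequence of integers and $p$ a prime. For $s\ge1$
and $0\le w<p^{s-1}$, the {\em Dwork matrix} $H_{s,w}$ is the infinite matrix
with entries
\[a\bigl(v+p^e(w+p^{s-1}m)\bigr).\]
Its rows are indexed by the pairs $(e,v)$ with $e\ge0$ and $0\le v<p^e$, and its
columns by $m\ge0$. The sequence satisfies the {\em Dwork congruence of order $k$
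with exponent $P$} if, for all $s$ and $w$, every $k\times k$ minor of $H_{s,w}$
is divisible by $p^{sP}$.
\end{definition}

In base $p$, the row prescribes the lowest digits of the argument and the column
the highest ones. The $s-1$ digits of $w$ stand in between. The rows $(1,v)$ and
$(0,0)$ show that the congruence of order $2$ with exponent $1$ contains
\begin{equation}\label{D3}
a(x+mp^s)\,a(\lfloor x/p\rfloor)\equiv a(x)\,a(\lfloor x/p\rfloor+mp^{s-1})\mod p^s
\end{equation}
for all $x,m\ge0$. This is the cross-multiplied form of the congruences of Dwork
\cite{Dw}, called D3 in \cite{SvS}.

Let $a(m)$ be the constant term of $f^m$, where $f$ is a Laurent polynomial with
integral coefficients. The main theorem of Samol and van Straten \cite{SvS} says
that (\ref{D3}) holds if $0$ is the only interior lattice point of the Newton
polytope of $f$. Under the same hypothesis, Mellit and Vlasenko \cite{MV}
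obtained the corresponding congruence for truncations of the generating series;
see also \cite{BV2}. With more interior points (\ref{D3}) fails in general. One
then has congruences modulo $p^s$ for Hasse--Witt matrices, which are formed from
other coefficients of the powers of $f$ \cite{V,BV1,VZ}, and there are linear
schemes that compute $a(m)$ modulo a given power of $p$ \cite{Be}. Stronger
congruences for $a(m)$ are known in special cases: those of Gessel--Lucas type
for the sporadic Ap\'ery-like sequences \cite{St,HGL}, and the congruences modulo
$p^{2s}$ for excellent Frobenius lifts, conjectured in \cite{BV3} and proved for a
class of factorial-ratio series in \cite{PM}.

In this paper we attach numbers $P(1),P(2),\ldots$ to an arbitrary polytope and
prove the Dwork congruence of order $k$ with exponent $P(k)$, for all $k$, all $p$
and all $f$ (Theorem \ref{main}). For a polytope with one interior lattice point
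we have $P(2)=1$, which gives back the theorem of \cite{SvS}. In general $P(k)$
grows quadratically in $k$. We also prove that $P(k)$ is the exact exponent for
general $f$ and almost all $p$ (Theorem \ref{optimal}), and we extend the
congruence of \cite{MV} in the same way (Theorem \ref{trunc}).

\section{Laurent polynomials and slopes}\label{sec:slopes}

We write $X^\bu=X_1^{u_1}\cdots X_n^{u_n}$ and
$\theta_i=X_i\,\partial/\partial X_i$. Throughout, $\Delta\subset\R^n$, $n\ge1$,
is a lattice polytope with $0$ in its interior, $\sA:=\Delta\cap\Z^n$, and
\[f=\sum_{\ba\in\sA}z_\ba X^\ba .\]
The coefficients are allowed to vanish, so every Laurent polynomial has this form
for some $\Delta$. The economical choice is as follows. If the Newton polytope
does not contain $0$, then $a(m)=0$ for $m>0$. Otherwise only the monomials on
the smallest face containing $0$ contribute to $a(m)$. Unless this face is a
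point, one can take it as $\Delta$, and replace $\Z^n$ by the lattice which these
monomials generate. Then $\sA$ generates the lattice.

Put $\nu(\bu):=\min\{t\ge0\;|\;\bu\in t\Delta\}$. This is the maximum of the
linear forms that are equal to $1$ on a facet of $\Delta$. Over the coefficient
ring in use, let
\[S_j:=\langle X^\bu\;|\;\nu(\bu)\le j\rangle,\qquad
I_j:=\langle X^\bu\;|\;\nu(\bu)<j+1\rangle\qquad(j\ge0).\]
Then $S:=\bigoplus S_j$ is a graded ring and $I:=\bigoplus I_j$ is a finitely
generated graded $S$-module. We regard $f,\theta_1f,\ldots,\theta_nf$ as elements
of $S_1$. The rank of $I_j$ is the number of interior lattice points of
$(j+1)\Delta$. By Ehrhart reciprocity,
\begin{equation}\label{ehrhart}
\sum_{j\ge0}\operatorname{rank}(I_j)\,T^j=\frac{h_0+h_1T+\ldots+h_nT^n}{(1-T)^{n+1}},
\end{equation}
where $(h_n,\ldots,h_0)$ is the $\delta$-vector of $\Delta$. Here $g:=h_0$ is the
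number of interior lattice points of $\Delta$, and
\[N:=h_0+\ldots+h_n=n!\operatorname{vol}(\Delta).\]
As $g\ge1$, Hibi's lower bound theorem \cite{Hi} gives $h_j\ge1$ for
$0\le j\le n$. We set $h_j=0$ for $j>n$.

\begin{definition}
The {\em slopes} $\lambda_1\le\lambda_2\le\ldots$ of $\Delta$ are the integers
$j\ge0$, where $j$ is repeated $h_0+h_1+\ldots+h_j$ times. We put
\[P(k):=\lambda_1+\ldots+\lambda_k .\]
\end{definition}

Thus $P(g)=0$, $P(g+1)=1$, and $P(k)\sim k^2/(2N)$ for $k\to\infty$.

The following classical result is the source of these numbers.

\begin{thm}\label{CM}
There is a non-zero polynomial in $\Z[z_\ba\,|\,\ba\in\sA]$ with the following
property. If it does not vanish at the coefficients of $f$, taken in a field $F$
of characteristic $0$, then
\begin{enumerate}
\item $S$ and $I$ are free graded modules of rank $N$ over the polynomial ring
$F[f,\theta_1f,\ldots,\theta_nf]\subset S$. They have bases consisting of
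monomials, and such a basis of $I$ has $h_j$ elements of degree $j$;
\item $F[X_1^{\pm1},\ldots,X_n^{\pm1}]/(\theta_1f,\ldots,\theta_nf)$ has
dimension $N$.
\end{enumerate}
\end{thm}

\begin{proof}
By the theorems of Hochster, Danilov and Stanley, $S$ is Cohen--Macaulay and $I$
is, up to a shift, its canonical module \cite[Theorem 6.3.5]{BH}. For general $f$
the elements $f,\theta_1f,\ldots,\theta_nf$ form a system of parameters
\cite[\S4]{Ba}. Together with (\ref{ehrhart}) this gives (1). Statement (2) is
Kouchnirenko's theorem \cite{Ko}.
\end{proof}

We call such an $f$ {\em non-degenerate}. The condition is used only in the proofs.

\section{The fundamental period}

\begin{notation}
We write $[Q]_0$ for the constant term of a Laurent polynomial $Q$ and put
$a(m):=[f^m]_0$. The truncations of the fundamental period $\sum_m a(m)t^m$ are
denoted by $\Phi_x(t):=\sum_{m<x}a(m)t^m$.
\end{notation}

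\begin{thm}\label{main}
Let $f$ be a Laurent polynomial with integral coefficients and support in
$\Delta$. For every prime $p$, all $k,s\ge1$ and all $0\le w<p^{s-1}$ one has
\[\det\Bigl(a\bigl(v_i+p^{e_i}(w+p^{s-1}m_j)\bigr)\Bigr)_{1\le i,j\le k}\equiv0
\mod p^{sP(k)},\]
whenever $e_i,m_j\ge0$ and $0\le v_i<p^{e_i}$.
\end{thm}

\begin{thm}\label{optimal}
Assume that $\sA$ generates $\Z^n$, and let $k\ge1$. There is a non-zero
polynomial $\Xi\in\Z[z_\ba\,|\,\ba\in\sA]$ with the following property. If $f$ has
integral coefficients and $p\nmid\Xi(f)$, then for every $s\ge1$ one of the
determinants in Theorem \ref{main} has $p$-adic order exactly $sP(k)$.
\end{thm}

The assumption on $\sA$ is only a normalisation, since $\Z^n$ can always be
replaced by the lattice generated by $\sA$.

\begin{thm}\label{trunc}
For $f$, $p$, $k$, $s$ as in Theorem \ref{main} and all $m_1,\ldots,m_k\ge1$ one
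has
\[\det\Bigl(\Phi_{m_jp^{s+k-1-i}}\bigl(t^{p^{i-1}}\bigr)\Bigr)_{1\le i,j\le k}
\equiv0\mod p^{sP(k)}\Z[t].\]
\end{thm}

For $g=1$, $k=2$ and $(m_1,m_2)=(1,p)$ this is the theorem of \cite{MV}. We remark
that $k\mapsto P(k)$ plays the role of the Hodge polygon in the estimates of Mazur
\cite{Ma} and of Adolphson and Sperber \cite{AS}.

\section{Digit operators}

We enlarge the sequence $a$ to a family of sequences. For $j\ge0$ and a Laurent
polynomial $Q$ put
\[E_j[Q](m):=m(m-1)\cdots(m-j+1)\,[Qf^{m-j}]_0,\]
which is understood to be $0$ for $m<j$. We write $E_{j,\bu}:=E_j[X^\bu]$, so that
$a=E_{0,0}$. One has
\begin{equation}\label{rel}
E_{j+1}[fQ]=(m-j)E_j[Q],\qquad E_{j+1}[Q\,\theta_if]=-E_j[\theta_iQ].
\end{equation}
The second relation expresses that $\theta_i(Qf^{m-j})$ has no constant term.

\begin{prop}\label{reduction}
Suppose that the monomials $X^{\bu_i}\in I_{d_i}$ generate $I$ as a module over
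the polynomials in $f,\theta_1f,\ldots,\theta_nf$. Write $Q\in I_j$ as
\[Q=\sum_{d_i\le j}y_if^{j-d_i}X^{\bu_i}+\sum_{\alpha=1}^nQ_\alpha\theta_\alpha f,
\qquad Q_\alpha\in I_{j-1},\]
with constants $y_i$. Then $E_j[Q]=\sum_{d_i\le j}r_i(m)E_{d_i,\bu_i}$ with
polynomials $r_i(m)=y_im^{j-d_i}+(\text{lower terms})$. The same holds with $S$ in
place of $I$.
\end{prop}

\begin{proof}
By (\ref{rel}), the first sum contributes
$\sum y_i(m-d_i)\cdots(m-j+1)E_{d_i,\bu_i}$ and the second one contributes
$-\sum E_{j-1}[\theta_\alpha Q_\alpha]$. Now use induction on $j$.
\end{proof}

Let $f$ have integral coefficients. Let $R$ be $\Z_{(p)}$ or the localisation of
$\Z[t]$ at the prime ideal $(p)$; both are discrete valuation rings with
uniformiser $p$. Denote by $\Lambda_j$ the $R$-module spanned by the $E_i[Q]$ with
$i\le j$ and $Q\in I_i$. Denote by $\Lambda$ the $R$-module of all sums
$\sum_{j\ge0}E_j[Q_j]$ with $Q_j\in I_j$; these are finite at each $m$. By
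(\ref{rel}) we have $m\Lambda_j\subset\Lambda_{j+1}$ and $m\Lambda\subset\Lambda$.
Hence
\[L_l:=\Lambda_0+p\Lambda_1+\ldots+p^l\Lambda_l+p^{l+1}\Lambda\]
is stable under multiplication by $pm$.

\begin{definition}
For $0\le d<p$ and a sequence $\varphi$ put $(T_d\varphi)(m):=\varphi(pm+d)$. A
{\em digit operator} is an $R$-linear combination of $T_0,\ldots,T_{p-1}$.
\end{definition}

Write $f^p=f(X^p)+pG$, so that $G\in S_p$, and let
$\psi(\sum c_\bu X^\bu):=\sum c_{p\bu}X^\bu$. The next proposition is a version for
sequences of the expansion of the Cartier operator in \cite{BV1,BV3,Be}.

\begin{prop}\label{cartier}
Let $Q\in I_j$ and $0\le d<p$, and put $c:=\lceil(j-d)/p\rceil$. There is a
polynomial $U\in\Z[y]$ with $p\nmid U(0)$ such that
\begin{equation}\label{Td}
T_dE_j[Q]=U(pm)\sum_{i\ge0}\frac{p^{c+i}}{i!}\,E_{c+i}\bigl[\psi(Qf^{pc+d-j}G^i)\bigr].
\end{equation}
Moreover, $T_d\Lambda\subset L_l$ for $0\le l\le p-2$.
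\end{prop}

\begin{proof}
The multiples of $p$ among $d,d-1,\ldots,d-j+1$ are $0,-p,\ldots,-(c-1)p$. So
\[(pm+d)\cdots(pm+d-j+1)=U(pm)\,p^c\,m(m-1)\cdots(m-c+1)\]
with $U$ as stated. For $m<c$ both sides of (\ref{Td}) vanish. For $m\ge c$, expand
\[f^{pm+d-j}=f^{pc+d-j}\bigl(f(X^p)+pG\bigr)^{m-c}\]
by the binomial theorem and use $[Q_1(X)Q_2(X^p)]_0=[\psi(Q_1)Q_2]_0$. This gives
(\ref{Td}).

On the support of $Qf^{pc+d-j}G^i$ we have $\nu<p(c+i)+d+1\le p(c+i+1)$, so its
image under $\psi$ lies in $I_{c+i}$. From $\ord_p(i!)\le(i-1)/(p-1)$ for $i\ge1$
one gets
\begin{equation}\label{fact}
i-\ord_p(i!)\ge\min(i,p-1).
\end{equation}
Thus the coefficient $p^{c+i}/i!$ has order at least $\min(c+i,l+1)$, and
(\ref{Td}) lies in $L_l$. As $c\to\infty$ with $j$, this extends to infinite sums.
\end{proof}

\section{Strategy for the congruences}

Theorems \ref{main} and \ref{trunc} are special cases of one statement.

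\begin{thm}\label{operator}
Let each of $\varphi_1,\ldots,\varphi_k$ be obtained from $a$ by applying a
possibly empty product of digit operators. Let $W$ be a product of $s-1$ digit
operators. Then for all $m_1,\ldots,m_k\ge0$
\begin{equation}\label{det}
\det\bigl((W\varphi_i)(m_j)\bigr)_{1\le i,j\le k}\in p^{sP(k)}R .
\end{equation}
\end{thm}

For Theorem \ref{main}, take the operators $T_d$ given by the digits of $v_i$ and
of $w$. For Theorem \ref{trunc}, put $t_i:=t^{p^{i-1}}$ and
$U_i:=\sum_dt_i^dT_d$. Then
\[\sum_{m<x}(U_i\varphi)(m)\,t_{i+1}^m=\sum_{m<px}\varphi(m)\,t_i^m .\]
With $\varphi_i=U_{k-1}\cdots U_i\,a$ and $W=U_{k+s-2}\cdots U_k$, the entries in
Theorem \ref{trunc} are $\sum_{m<m_j}(W\varphi_i)(m)\,t_{k+s-1}^m$. The theorem
follows by linearity in the columns.

Because of the factorials in (\ref{Td}), that formula produces the slope $j$ only
for $j<p$. To treat all primes, we deform the determinant to a function of $q$ and
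show that it vanishes to order $P(k)$ at the roots of unity of order
$p,p^2,\ldots,p^s$. This is a question in characteristic $0$, and each of the $s$
cyclotomic polynomials takes the value $p$ at $q=1$. Dwork congruences were
obtained from evaluations at roots of unity by Guo and Zudilin \cite{GZ} and by
Kartik and Smirnov \cite{KS}; here we need the whole Taylor expansion. Reading off
a Hodge polygon from orders of vanishing is modelled on the theory of
Breuil--Kisin modules \cite{Ki}.

The determinant (\ref{det}) is a polynomial over $R$ in the coefficients of $f$, so
we may change these by multiples of $p^{sP(k)}$. Until the end of Section
\ref{sec:proof} we therefore assume that they are positive and that $f$ is
non-degenerate. Allowing repetitions, we write
\[f=X^{\ba_1}+\ldots+X^{\ba_r}.\]
Put $[x]_q:=(1-q^x)/(1-q)$ and $[m]_q!:=[1]_q\cdots[m]_q$, and let
\[\Sigma_{j,\bu}(m):=\Bigl\{\ell\in\N_0^r\;\Big|\;\sum\ell_i=m-j,\;\;
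\bu+\sum\ell_i\ba_i=0\Bigr\}.\]
The deformation of $E_{j,\bu}$ is
\[E_{j,\bu}(m;q):=\sum_{\ell\in\Sigma_{j,\bu}(m)}
\frac{[m]_q!}{[\ell_1]_q!\cdots[\ell_r]_q!}\;\in\;[m]_q\cdots[m-j+1]_q\,\Z[q].\]
By the multinomial theorem its value at $q=1$ is $E_{j,\bu}(m)$. We define
$E_j[Q](m;q)$ by linearity.

\section{Roots of unity}

Let $F$ be a field of characteristic $0$ and $\zeta\in F$ a root of unity of order
$\mu\ge2$. We substitute $q=\zeta\exp(\eps)\in F[[\eps]]$. For $x\in\Z$ we have
$[\mu m+x]_q=\gamma_x(\eps,\eps m)$, where
\[\gamma_x(\eps,y):=\frac{1-\zeta^x\exp(x\eps+\mu y)}{1-\zeta\exp(\eps)}\in F[[\eps,y]].\]
This series is a unit if $\mu\nmid x$, and $\gamma_0$ is $y$ times a unit. So there
is a unit $\beta\in F[[\eps,y]]$ with
\begin{equation}\label{step}
[\mu m]_q!=\eps m\,\beta(\eps,\eps m)\,[\mu(m-1)]_q!\qquad(m\ge1).
\end{equation}
In particular $[\mu m]_q!$ has order $m$ in $\eps$.

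\begin{definition}
For $j\ge0$, $\nu(\bu)<j+1$ and $\chi\in F[[\eps,y_1,\ldots,y_r]]$ put
\[\langle\chi;j,\bu\rangle(m):=\sum_{\ell\in\Sigma_{j,\bu}(m)}\chi(\eps,\eps\ell)\,
\frac{[\mu m]_q!}{[\mu\ell_1]_q!\cdots[\mu\ell_r]_q!}.\]
Let $\sW_l$ be the set of finite sums of such sequences with $j+\ord\chi\ge l$,
where $\ord\chi$ is the lowest total degree in $\chi$.
\end{definition}

The $F[[\eps]]$-module $\sW_l$ consists of sequences with values in
$\eps^lF[[\eps]]$, and $\eps\sW_l\subset\sW_{l+1}$. As
$\eps m=\eps j+\sum\eps\ell_i$, it is stable under multiplication by power series in
$\eps$ and $\eps m$.

\begin{prop}\label{inW}
If $\nu(\bu)<j+1$ and $0\le d<\mu$, then $m\mapsto E_{j,\bu}(\mu m+d;q)$ lies in
$\sW_0$.
\end{prop}

\begin{proof}
Write the summation index as $\mu\ell+\rho$ with $0\le\rho_i<\mu$. A given $\rho$
can occur only if
\[j':=\Bigl(j-d+\sum\rho_i\Bigr)\Big/\mu\quad\text{and}\quad
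\bu':=\Bigl(\bu+\sum\rho_i\ba_i\Bigr)\Big/\mu\]
are integral, and then $\ell$ runs through $\Sigma_{j',\bu'}(m)$. We have $j'\ge0$
because $d<\mu$. Also $\mu\,\nu(\bu')<j+1+\sum\rho_i=\mu j'+d+1$, so that
$\nu(\bu')<j'+1$. The contribution of $\rho$ is $\langle\chi;j',\bu'\rangle$ with
\[\chi=\prod_{x=1}^d\gamma_x\Bigl(\eps,\eps j'+\sum y_i\Bigr)\Big/
\prod_{i=1}^r\prod_{x=1}^{\rho_i}\gamma_x(\eps,y_i),\]
and the denominator is a unit.
\end{proof}

\begin{prop}\label{vanish}
For $\varphi_1,\ldots,\varphi_k\in\sW_0$, every determinant $\det(\varphi_i(m_j))$
is divisible by $\eps^{P(k)}$.
\end{prop}

\begin{proof}
We use two relations:
\begin{align}
\sum_{i=1}^r\ba_i\,\langle y_i;j,\bu\rangle&=-\eps\,\bu\,\langle1;j,\bu\rangle,\label{R1}\\
\langle y_i\beta(\eps,y_i)\chi;j,\bu\rangle&=
\langle\chi|_{y_i\mapsto y_i+\eps};\,j+1,\bu+\ba_i\rangle.\label{R2}
\end{align}
The first is the condition $\bu+\sum\ell_i\ba_i=0$. For the second, note that the
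terms with $\ell_i=0$ vanish on the left; in the others apply (\ref{step}) and
replace $\ell_i$ by $\ell_i+1$.

Consider the $F$-vector space $\sW_l/(\eps\sW_{l-1}+\sW_{l+1})$, where
$\sW_{-1}:=0$. It is spanned by the $\langle\chi;j,\bu\rangle$ in which $\chi$ is a
monomial of degree $l-j$ in $y_1,\ldots,y_r$. For a monomial $\chi$ of degree
$l-j-1$, relation (\ref{R2}) becomes in this space
\[\beta(0,0)\,\langle y_i\chi;j,\bu\rangle=\langle\chi;j+1,\bu+\ba_i\rangle .\]
Hence $X^\bu\mapsto\langle1;l,\bu\rangle$ maps $I_l$ onto it. Relation (\ref{R1})
with $j=l-1$ becomes $\sum_i\ba_i\langle1;l,\bu+\ba_i\rangle=0$, so the kernel
contains $\sum_\alpha I_{l-1}\theta_\alpha f$. By Theorem \ref{CM}, the dimension of
our space is at most $h_0+\ldots+h_l$.

We can thus choose $\omega_i\in\sW_{\lambda_i}$ for $i\ge1$ such that those with
$\lambda_i=l$ span the $l$-th space. Induction on $l$ gives
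$\sW_l\subset\sum_iF[[\eps]]\,\omega_i+\sW_{l+1}$. Therefore each $\varphi_i$ is
congruent modulo $\eps^{P(k)}$ to a finite linear combination of the $\omega_i$. A
determinant formed from $k$ distinct $\omega_i$ is divisible by
$\eps^{\lambda_1+\ldots+\lambda_k}$.
\end{proof}

\section{Proof of the congruences}\label{sec:proof}

We prove Theorem \ref{operator}. Let $\sR$ be the ring of fractions with numerator
in $R[q]$ and with a denominator in $\Z[q]$ whose value at $1$ is prime to $p$. It
contains $q^{-1}$, and $1/[x]_q$ for $p\nmid x$. Its elements are regular at all
roots of unity of $p$-power order. If an element of $\sR$ vanishes to order $P_i$
at the roots of unity of order $p^i$, for $1\le i\le s$, then its numerator is
divisible in $R[q]$ by the corresponding powers of the cyclotomic polynomials. Its
value at $q=1$ then lies in $p^{P_1+\ldots+P_s}R$.

Call a sequence {\em standard} if it lies in $\sum_dT_d\Lambda$. Only finitely many
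values of each sequence enter (\ref{det}). So we may treat a standard sequence as a
finite $R$-linear combination of sequences $E_{j,\bu}(pm+d)$ with $\nu(\bu)<j+1$. We
deform it by taking the same combination of the $E_{j,\bu}(pm+d;q)$.

\begin{prop}\label{standard}
Let $W$ be a product of $s-1$ digit operators and let
$\varphi_1,\ldots,\varphi_{k-1}$ be standard.
\begin{enumerate}
\item If $\varphi_k$ is standard, then (\ref{det}) holds.
\item If $\varphi_k=a$, then the determinant in (\ref{det}) has order at least
$sP(k)-\max(0,\lambda_k-p+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\zeta$ have order $\mu=p^i$ with $1\le i\le s$. Write $W=W''W'$, where $W'$
consists of the $i-1$ operators that are applied first. Then $W'$ turns each
deformed row into a combination of sequences $E_{j,\bu}(\mu m+d;q)$ with
$0\le d<\mu$. This lies in $\sW_0$ by Proposition \ref{inW}. The operator $W''$
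only forms linear combinations of columns. By Proposition \ref{vanish}, the
deformed determinant vanishes to order $P(k)$ at $\zeta$, and (1) follows.

(2) We need a deformation of $a$ that fits the other rows. From
$a(m)=[f(X^p)^m]_0=[(f^p-pG)^m]_0$ we get
\[a(m)=\sum_{j\ge0}\frac1{j!}\,
\frac{E_{pj}[(-G)^j](pm)}{\prod_{0<x<pj,\;p\nmid x}(pm-x)}.\]
So $a(m)$ is the value at $q=1$ of $\sum_ja_j(m;q)$, where
\[a_j(m;q):=\frac1{j!}\Bigl(\frac p{[p]_q}\Bigr)^{\ord_p(j!)}
\frac{E_{pj}[(-G)^j](pm;q)}{\prod_{0<x<pj,\;p\nmid x}[pm-x]_q}.\]
The last numerator vanishes for $m<j$. Otherwise it is divisible by
$[pm]_q\cdots[pm-pj+1]_q$, hence by $[p]_q^j$. Thus $a_j(m;q)\in\sR$, and by
(\ref{fact}) it is divisible by $[p]_q^{p-1}$ if $j\ge p$.

Let $\zeta$ and $W'$ be as before. After $W'$ is applied, the factors $[pm-x]_q$
become units in the ring of power series in $\eps$ and $\eps m$. If $i\ge2$, then
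$[p]_q$ is a unit of $F[[\eps]]$ as well. In that case all $W'a_j$ lie in $\sW_0$,
and the deformed determinant vanishes to order $P(k)$. For $i=1$ the same holds
for the terms with $j<p$. For the terms with $j\ge p$, expansion along the last row
gives order at least $P(k-1)+p-1=P(k)-(\lambda_k-p+1)$.
\end{proof}

Now let $\varphi_1,\ldots,\varphi_k$ be as in Theorem \ref{operator}. By Proposition
\ref{cartier} with $l=0$, every sequence obtained from $a$ by digit operators lies
in $\Lambda_0+p\Lambda$. Hence a row to which at least one operator has been
applied is standard, and has the form
\begin{equation}\label{split}
\varphi_i=\varphi_i'+p\varphi_i'',\qquad\varphi_i'\in\sum_dT_d\Lambda_0,\qquad
\varphi_i''\text{ standard}.
\end{equation}
If two rows are equal to $a$, the determinant is $0$. So Proposition \ref{standard}
leaves only the case in which $\varphi_k=a$, the other rows have the form
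(\ref{split}), and $\lambda_k\ge p$.

The module $\sum_dT_d\Lambda_0$ is generated by $pg$ elements. After transforming
the first $k-1$ rows by an element of $GL_{k-1}(R)$, we may assume that at most $pg$
of the $\varphi_i'$ are non-zero. At least $k-1-pg$ rows are then $p$ times a
standard sequence. Since $h_1\ge1$, counting the slopes smaller than $\lambda_k$
gives
\[k-1\ge g+(\lambda_k-1)(g+1)\ge pg+\lambda_k-1 .\]
We can therefore extract a factor $p^{\lambda_k-1}$ before applying Proposition
\ref{standard}\,(2). This makes up for the loss $\lambda_k-p+1$. Theorem
\ref{operator} is proved, and with it Theorems \ref{main} and \ref{trunc}.

\section{The recursion for generic coefficients}

We turn to Theorem \ref{optimal}. The operators $T_d$ for consecutive digits $d$ are
linked by the linear recursion which the constant terms satisfy. We will show that
this recursion is as general as possible, and deduce that the bound is attained for
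a suitable digit.

In this section and the next, $\sA$ generates $\Z^n$, the coefficients $z_\ba$ are
indeterminates, and $K:=\Q(z_\ba\,|\,\ba\in\sA)$. We identify sequences that agree
for large $m$. They form a vector space over $K(m)$, on which the shift
$(\tau\varphi)(m):=\varphi(m-1)$ acts bijectively and semilinearly. Note that
\begin{equation}\label{shift}
m\,\tau E_{j,\bu}=E_{j+1,\bu}.
\end{equation}
A subspace is called {\em stable} if $\tau$ maps it to itself, and a non-zero space
is {\em irreducible} if it has no stable subspaces other than $0$ and itself.

Choose monomial bases of $I$ and of $S$ as in Theorem \ref{CM}, ordered by degree
and starting with $1$. Denote the corresponding sequences by
\[b_i=E_{d_i,\bu_i}\quad\text{and}\quad b_i'=E_{d_i',\bu_i'}\qquad(1\le i\le N).\]
Thus $b_1=b_1'=a$, and $d_i'>0$ for $i>1$. By Proposition \ref{reduction}, the
$K$-span $H$ of the $E_{j,\bu}$ with $\nu(\bu)\le j$ is equal to $\sum K[m]b_i'$. Put
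$M:=K(m)H$. By (\ref{shift}) this space is stable, so $\tau M=M$, and $M$ contains
all $E_{j,\bu}$. In particular $M$ is also spanned by the $b_i$.

\begin{prop}\label{irred}
The space $M$ is irreducible of dimension $N$. The matrix of $\tau$ in the basis
$\beta_i:=m^{-d_i'}b_i'$ is regular at $m=\infty$, and the $N$ eigenvalues of its
value there are non-zero and multiplicatively independent.
\end{prop}

\begin{proof}
The algebra $\sJ:=K[X^{\pm1}]/(\theta_1f,\ldots,\theta_nf)$ has dimension $N$ and
is a localisation of $\Q[z][X^{\pm1}]/(\theta_1f,\ldots,\theta_nf)$. The latter is a
domain, because the $\theta_if$ are linear forms with rational coefficients in the
variables $z_\ba X^\ba$. Hence $\sJ$ is a field.

Let $c\in\sJ$ be the class of $f$. The derivation $\partial/\partial z_\ba$ of $K$
extends uniquely to $\sJ$, and the extension preserves $K(c)$. As the $\theta_if$
vanish in $\sJ$, the chain rule gives $\partial c/\partial z_\ba=X^\ba$. Since $\sA$
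generates $\Z^n$, it follows that $K(c)=\sJ$. The $\theta_if$ do not involve the
constant term $z_0$ of $f$. So the $N$ distinct conjugates of $c$ have the form
$z_0+c_i$, with $c_i$ algebraic over $\Q(z_\ba\,|\,\ba\ne0)$. By unique
factorisation of polynomials in $z_0$, they are multiplicatively independent.

Regard $X^{\bu_i'}$ as an element of $S_{d_i'+1}$ and write
\[X^{\bu_i'}\equiv\sum_jy_{ij}\,f^{1+d_i'-d_j'}X^{\bu_j'}
\mod(\theta_1f,\ldots,\theta_nf),\]
with $y_{ij}=0$ if the exponent of $f$ is negative. By (\ref{shift}) and Proposition
\ref{reduction} we have $\tau\beta=A(m)\beta$ for the column $\beta=(\beta_i)$, where
$A(\infty)=(y_{ij})$. Read in $\sJ$, the same relation says that
$(c^{-d_i'}X^{\bu_i'})_i$ is an eigenvector of $A(\infty)$ with eigenvalue $1/c$. So
the characteristic polynomial of $A(\infty)$ is the minimal polynomial of $1/c$.

Let $\tau$ act on the rows $x\in K(m)^N$ by $x\mapsto x(m-1)A(m)$. Given a stable
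subspace, take the values at $\infty$ of those of its elements that are regular
there. They form a subspace of $K^N$ of the same dimension, which is invariant under
$A(\infty)$. Hence $K(m)^N$ is irreducible. The map $x\mapsto x\beta$ onto $M$
commutes with $\tau$. It is non-zero, since $a(m)$ contains the term $z_0^m$. So it
is an isomorphism.
\end{proof}

Let $\bar K$ be an algebraic closure of $K$, and put
\[\bar M:=\bar K(m)\otimes M,\qquad\hat M:=\bar K((1/m))\otimes M,\qquad
M_\infty:=\sum\bar K[[1/m]]\,\beta_i .\]
The lattice $M_\infty$ has a basis $\hat\beta_1,\ldots,\hat\beta_N$ in which $\tau$ is
diagonal. Indeed, we can make $A(\infty)$ diagonal with distinct entries. A change
of basis $1+Zm^{-j}$ then adds $[Z,A(\infty)]$ to the coefficient of $m^{-j}$ in $A$
and leaves the earlier coefficients unchanged, so the off-diagonal terms can be
removed successively.

For $r\in\bar K((1/m))^\times$ the quotient $r(m-1)/r(m)$ has the value $1$ at
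$\infty$. Hence two stable lines can be isomorphic only if the multipliers of $\tau$
on them have the same value at $\infty$.

\section{Three lemmas on the recursion}

\begin{lemma}\label{rigid}
Let $\kappa\in\{0,1\}$. Let $\partial:\bar M\to\bar M$ be an additive map that
commutes with $\tau$ and satisfies
$\partial(r\varphi)=r\,\partial\varphi+\kappa\frac{dr}{dm}\varphi$ for
$r\in\bar K(m)$. Then $\kappa=0$, and $\partial$ is multiplication by an element of
$\bar K$. Moreover, $\bar M$ is irreducible.
\end{lemma}

\begin{proof}
Write $\tau b'=C(m)b'$ and put $J:=\Q\cap[0,1)$. We first show that $C$ is regular
and invertible at every point of $\bar K\setminus J$. The computation is the usual
one for the Newton filtration, compare \cite{DS}. The matrix $mC(m)$ is polynomial,
with cokernel $H/m\tau H$. So it suffices to show that each $E_{j,\bu}\in H$ is
annihilated in this quotient by a polynomial with roots in $J$.

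Put $\delta:=j-\nu(\bu)\ge0$. If $\delta\ge1$, then $E_{j,\bu}\in m\tau H$ by
(\ref{shift}). Otherwise choose a facet form $\ell$ with $\ell(\bu)=\nu(\bu)$. The
relations (\ref{rel}) give
\[(m-\delta)E_{j,\bu}=\sum_{\ba\in\sA}(1-\ell(\ba))\,z_\ba E_{j+1,\bu+\ba}.\]
Consider a term on the right with $\ell(\ba)<1$. It has $j+1-\nu(\bu+\ba)\ge\delta$.
If equality holds, every facet form that attains the maximum $\nu$ at $\bu+\ba$ also
attains it at $\bu$ and is equal to $1$ at $\ba$, so it differs from $\ell$. Thus
either $\delta$ increases, or the set of facet forms attaining the maximum shrinks.
As the values of $\nu$ on $\Z^n$ have bounded denominators, our claim follows by
induction.

Now write $\partial b'=Z(m)b'$. Since $\partial$ commutes with $\tau$,
\begin{equation}\label{commute}
\kappa\,\frac{dC}{dm}=Z(m-1)C(m)-C(m)Z(m).
\end{equation}
So for $m_0\notin J$, the matrix $Z$ has a pole at $m_0$ if and only if it has one at
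$m_0-1$. Each class modulo $\Z$ meets $J$ at most once, so one pole would produce
infinitely many. Hence $Z$ is polynomial. We also note that
\begin{equation}\label{line}
\Bigl(\sum\bar K[m]b_i'\Bigr)\cap M_\infty=\bar Ka,
\end{equation}
because $d_i'>0$ for $i>1$.

Suppose $\kappa=1$. Comparing orders of poles in (\ref{commute}) shows that $C$ is
polynomial. As $\tau a\in M_\infty$, (\ref{line}) implies that $K(m)a$ is stable.
This contradicts Proposition \ref{irred}, since $N\ge2$.

So $\kappa=0$. Then $\partial$ extends to $\hat M$ and preserves the pairwise
non-isomorphic lines spanned by the $\hat\beta_i$. On each of them it acts by a
shift-invariant Laurent series, that is, by a constant. Hence it preserves
$M_\infty$, and $\partial a\in\bar Ka$ by (\ref{line}). The shifts of $a$ span $M$, so
$\partial$ is a scalar.

Finally, the sum of all irreducible stable subspaces of $\bar M$ is invariant under
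$\operatorname{Gal}(\bar K/K)$. It therefore comes from a stable subspace of $M$ and
is equal to $\bar M$. So $\bar M$ is a direct sum of irreducible subspaces. The
projections to the summands are scalars, so there is only one summand.
\end{proof}

Define matrices $C_e(m)$ by $\tau^eb=C_e(m)b$, where $b$ is the column $(b_i)$. Thus
$mC_1(m)$ is polynomial and $C_e(m)=C_1(m-e+1)\cdots C_1(m)$. For an $N\times N$
matrix $Z$, let $\Pi(Z)$ be the product of its $N$ leading principal minors. The
proof of the next lemma adapts Gabber's torus trick, see \cite{Ka}.

\begin{lemma}\label{dense}
For every permutation matrix $\pi$, the polynomial $\Pi(\pi Z)$ in the entries of $Z$
is a $K(m)$-linear combination of the polynomials $\Pi(C_e(m)Z)$, $e\ge0$.
\end{lemma}

\begin{proof}
For a matrix $A$ put $\Omega(A):=\bigotimes_{i=1}^N(Ab)_1\wedge\ldots\wedge(Ab)_i$,
viewed in a tensor power of $M$ over $K(m)$. Then $\Pi(AZ)$ depends linearly on
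$\Omega(A)$, and $\Omega(C_e)=\tau^e\Omega(1)$. So the span $V$ of the $\Omega(C_e)$ is
stable. It suffices to show that $V$ is invariant under $GL(M)$, for then it contains
$\Omega(\pi)$.

Let $\mathfrak g\subset\operatorname{End}_{\bar K(m)}(\bar M)$ be the Lie algebra of
all endomorphisms which, acting on tensors as derivations, preserve
$\bar K(m)\otimes V$. We must show that it is the full matrix algebra. It is
invariant under conjugation by $\tau$. Let $\hat V$ and $\hat{\mathfrak g}$ be the
extensions to $\bar K((1/m))$, and use the basis $\hat\beta_i$.

The tensor products of the $\hat\beta_i$ span stable lines. By the multiplicative
independence in Proposition \ref{irred}, two of these lines are isomorphic exactly
when they have the same weight under the diagonal matrices. So $\hat V$ is the sum of
its intersections with the weight spaces, and $\hat{\mathfrak g}$ contains all
diagonal matrices. Such a Lie algebra is spanned by the matrix units that it
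contains, and it is closed under products. Hence $\mathfrak g$ is an associative
algebra with unit.

The radical of $\mathfrak g$ maps $\bar M$ onto a proper stable subspace, which is
zero by Lemma \ref{rigid}. So $\mathfrak g$ and $\hat{\mathfrak g}$ are semisimple
associative algebras. Therefore $\hat{\mathfrak g}$ consists of all block diagonal
matrices for some partition of $\{1,\ldots,N\}$.

The centre of $\mathfrak g$ is a product of finite extensions of $\bar K(m)$, and
conjugation by $\tau$ is an automorphism of it that lifts $m\mapsto m-1$. Its branch
points in the affine line form a finite shift-invariant set, which must be empty. So
all these extensions are trivial, and the projections to the blocks belong to
$\mathfrak g$. They commute with $\tau$. By Lemma \ref{rigid} there is only one
block.
\end{proof}

\begin{lemma}\label{jets}
For every $l\ge0$, the first rows of the matrices $C_e(m+\eta)$, $e\ge0$, span
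$\sP:=\bigl(K(m)[\eta]/\eta^{l+1}\bigr)^N$ over $K(m)$.
\end{lemma}

\begin{proof}
Identify $M$ with $K(m)^N$ by the basis $b$, and let $\tau$ act on $\sP$ by
$x\mapsto x(m-1,\eta)C_1(m+\eta)$. The Taylor expansion $\iota:M\to\sP$,
$x(m)\mapsto x(m+\eta)$, commutes with $\tau$. The rows in question are the
$\tau^e\iota(a)$.

All quotients $\eta^j\sP/\eta^{j+1}\sP$ with $j\le l$ are isomorphic to $M$. If the
lemma fails, there is therefore a non-zero $K(m)$-linear map $\sigma:\sP\to M$ that
commutes with $\tau$ and annihilates $\iota(a)$. Let $j$ be maximal with
$\sigma\eta^j\ne0$. Then $\sigma\eta^j$ induces a non-zero endomorphism of
$\sP/\eta\sP=M$. By Lemma \ref{rigid} we may scale $\sigma$ so that this is the
identity. For $j=0$ we would get $\sigma\iota(a)=a\ne0$. For $j\ge1$, the map
$\partial:=\sigma\eta^{j-1}\iota$ commutes with $\tau$ and satisfies
\[\partial(r\varphi)=\sigma\bigl(\eta^{j-1}r(m+\eta)\iota(\varphi)\bigr)
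=r\,\partial\varphi+\frac{dr}{dm}\varphi .\]
Its $\bar K$-linear extension contradicts Lemma \ref{rigid}.
\end{proof}

\section{Proof of optimality}

We prove Theorem \ref{optimal}. Fix $l\ge\max(n,\lambda_k)$, and fix $D\ge1$ with
$D\nu(\Z^n)\subset\Z$. List the sequences $m^\alpha b_i$ with $\alpha+d_i\le l$ in
increasing order of $\alpha+d_i$ as $\xi_1,\ldots,\xi_r$. By Theorem \ref{CM}, the
value of $\alpha+d_i$ for the $j$-th of them is $\lambda_j$. In particular $r\ge k$.

We choose $0\ne\Xi\in\Z[z]$ such that the following hold over $\Z[z,1/\Xi]$.
\begin{enumerate}
\item[(a)] The $X^{\bu_i}$ generate $I$ over the polynomials in
$f,\theta_1f,\ldots,\theta_nf$. This is true over $K$. One denominator suffices,
because the part of $I/(f,\theta_1f,\ldots,\theta_nf)I$ in degrees $>n$ is a finitely
generated $S$-module, and only finitely many other degrees remain.
\item[(b)] Some $r\times r$ minor of the matrix $(\xi_i(m))_{i,m}$ is invertible. This
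is possible since the $\xi_i$ are linearly independent over $K$ by Proposition
\ref{irred}.
\item[(c)] Lemma \ref{dense} for all $\pi$ and Lemma \ref{jets} for our $l$ amount to
finitely many identities. These involve only $e\le e_0$, and their coefficients lie
in $\Z[z,1/\Xi][m,1/\rho(m)]$ for a monic polynomial $\rho$ divisible by
$m(m-1)\cdots(m-e_0+1)$.
\item[(d)] Every prime less than $l+2$ or less than $D(e_0+\deg\rho+1)$ divides $\Xi$.
\end{enumerate}

From now on $f$ has integral coefficients, $p\nmid\Xi(f)$, and $R=\Z_{(p)}$. By (a)
and Proposition \ref{reduction}, every $\Lambda_j$ is contained in $\sum R[m]b_i$. For
$j\le l$ it is spanned by the $\xi_i$ with $\lambda_i\le j$. For $j\le l$ consider the
$\F_p$-vector space
\[V_j:=L_j/(pL_j+p^{j+1}\Lambda),\]
and let $\eta$ be the nilpotent operator on it given by multiplication by $pm$.

The classes of the $p^{\lambda_i}\xi_i$ with $\lambda_i\le j$ form a basis of $V_j$.
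They clearly span it. A relation between them with coefficients $c_i\in R$ gives
$\sum(c_i-pc_i')p^{\lambda_i}\xi_i(m)\equiv0\bmod p^{j+1}$ for all $m$, with some
$c_i'\in R$, and then $p\,|\,c_i$ by (b). If $\bar b_i$ denotes the class of
$p^{d_i}b_i$, this basis consists of the $\eta^\alpha\bar b_i$ with $\alpha+d_i\le j$,
while $\eta^\alpha\bar b_i=0$ for $\alpha+d_i>j$.

By Proposition \ref{cartier}, each $T_d$ induces a map $\Lambda\to V_j$. It
transforms multiplication by $m$ into $d+\eta$.

\begin{prop}\label{digit}
There is a digit $d_0$ such that for all $j\le l$
\begin{enumerate}
\item the classes of $T_0a,\ldots,T_{p-1}a$ span $V_j$;
\item $T_{d_0}$ maps $\Lambda_j$ onto $V_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_d$ be the column of the classes of $T_db_1,\ldots,T_db_N$ in $V_l$. Define a
matrix $B(d)$ over $\F_p$ by $x_d\equiv B(d)\bar b\bmod\eta V_l$. The identity
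$m\,b(m-1)=mC_1(m)b(m)$ holds for all $m\ge1$, by (\ref{shift}) and Proposition
\ref{reduction}. Evaluating it at $pm+d$, $pm+d-1,\ldots$ gives, for $0\le e\le d$,
\begin{equation}\label{digits}
x_{d-e}=C_e(d+\eta)\,x_d,\qquad B(d-e)=C_e(d)B(d).
\end{equation}

By (d) we can choose a digit $d\ge p(1-1/D)+e_0$ with $\rho(d)\not\equiv0\bmod p$. We
claim that the entries of $x_d$ generate $V_l$ over $\F_p[\eta]$. Let $V^c\subset V_l$
be spanned by the classes of all $p^iE_{i,\bu}$ with $c\le i\le l$ and
$\nu(\bu)<i+1$. Then $V^0=V_l$, $V^{l+1}=0$ and $\eta V^c\subset V^{c+1}$. If
$\nu(\bu)<c+1$, then $\nu(p\bu)\le p(c+1-1/D)\le pc+d$, so
$X^{p\bu}\in I_{pc+d}$. Formula (\ref{Td}) gives
\[T_dE_{pc+d,\,p\bu}\equiv U(0)\,p^cE_{c,\bu}\mod V^{c+1}.\]
Since $E_{pc+d,\,p\bu}\in\sum R[m]b_i$, the claim follows by descending induction on
$c$. In particular $B(d)$ is invertible.

The first entry of $x_{d-e}$ is the class of $T_{d-e}a$. By (\ref{digits}), (c) and
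Lemma \ref{jets}, these classes for $e\le e_0$ span over $\F_p$ the
$\F_p[\eta]$-module generated by the entries of $x_d$. This is $V_l$, and $V_j$ is a
quotient of it. So (1) holds.

As $B(d)$ is invertible, there is a permutation matrix $\pi$ with $\Pi(\pi B(d))\ne0$.
By (\ref{digits}), (c) and Lemma \ref{dense}, we have $\Pi(B(d_0))\ne0$ for some
$d_0=d-e$. Hence $B(d_0)$ is the product of an invertible lower triangular matrix and
a unipotent upper triangular matrix. So there are $R$-linear combinations
$\tilde b_i$ of $b_1,\ldots,b_i$ such that the class of
$T_{d_0}\bigl((m-d_0)^\alpha\tilde b_i\bigr)$ is $\eta^\alpha\bar b_i$ plus a
combination of the $\eta^{\alpha'}\bar b_{i'}$ with $(\alpha',i')$ lexicographically
larger than $(\alpha,i)$. For $\alpha+d_i\le j$ the sequence
$(m-d_0)^\alpha\tilde b_i$ lies in $\Lambda_j$, and (2) follows.
\end{proof}

Let $Y_s$ be the $R$-span of the sequences $T_{d_0}^{s-1}T_va$ with $0\le v<p$. These
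are the rows $(1,v)$ of $H_{s,w}$ for $w=d_0(1+p+\ldots+p^{s-2})$. We claim that for
all $s\ge1$ and $i\le r$
\begin{equation}\label{claim}
Y_s\text{ contains an element }p^{s\lambda_i}\xi_i'\text{ with }\xi_i'\in\xi_i+p\Lambda .
\end{equation}
Fix $i$ and put $j=\lambda_i$. A submodule of $L_j$ that maps onto $V_j$ also maps
onto $L_j/p^{j+1}\Lambda$, by Nakayama's lemma. It then contains an element of
$p^j(\xi_i+p\Lambda)$. For $s=1$, the claim thus follows from Proposition
\ref{digit}\,(1).

Assume (\ref{claim}) for $s$, and let $Y'$ be the span of the $\xi_{i'}'$ with
$\lambda_{i'}\le j$. Then $p^{sj}Y'\subset Y_s$. Since
$T_{d_0}(p\Lambda)\subset pL_j$, the module $T_{d_0}Y'$ has the same image in $V_j$ as
$T_{d_0}\Lambda_j$. By Proposition \ref{digit}\,(2) it contains an element of
$p^j(\xi_i+p\Lambda)$. As $p^{sj}T_{d_0}Y'\subset Y_{s+1}$, the claim holds for $s+1$.

By (b), there are columns $m_1,\ldots,m_k$ on which $\xi_1,\ldots,\xi_k$ have a
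determinant prime to $p$. On these columns the first $k$ elements in (\ref{claim})
have a determinant of order exactly $sP(k)$. It is an $R$-linear combination of
$k\times k$ minors of $H_{s,w}$, so one of these has order at most $sP(k)$. By Theorem
\ref{main} equality holds, and Theorem \ref{optimal} is proved.

\section{Examples}

The polynomial $f=X^2+X^{-1}$ is given in \cite{SvS} as a case where (\ref{D3})
fails. Here $\Delta=[-1,2]$ and $(h_0,h_1)=(2,1)$, so the slopes are
$0,0,1,1,1,2,2,2,\ldots$ The minors of size $3,4,5,6$ of every $H_{s,w}$ are divisible
by $p^s,p^{2s},p^{3s},p^{5s}$ respectively.

Now let $\Delta$ be reflexive. Then $h_0=1$ and $h_1=\#\sA-n-1$. If $a(w)$ is a
$p$-adic unit, the congruence of order $2$ and row reduction show that the
$k\times k$ minors are divisible by $p^{s(k-1)}$. Theorem \ref{main} gives more as
soon as $k\ge\#\sA-n+2$. For instance, $\Delta=[-1,1]$ has slopes $0,1,1,2,2,\ldots$,
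so $P(4)=4$. For $f=X+1+X^{-1}$ and $p=5$, the rows $a(m)$, $a(5m+1)$, $a(5m+2)$,
$a(5m+3)$ with $0\le m\le3$ give
\[\det\begin{pmatrix}1&1&3&7\\1&141&25653&5196627\\3&393&73789&15134931\\
7&1107&212941&44152809\end{pmatrix}\equiv2\cdot5^4\mod5^5 .\]

\section{Special polynomials and the statement D1}

Theorem \ref{optimal} shows that $P(k)$ is the best exponent that depends only on
$\Delta$ and $k$. For a special polynomial, or for a prime that is small compared to
$k$, the minors can be more divisible, and we do not determine their order in those
cases. We also make no claim of optimality for Theorem \ref{trunc}. It concerns the
lift $t\mapsto t^p$, and does not contain the congruences of \cite{PM} for the
excellent lift.

Finally, Dwork's integrality condition $a(m)/a(\lfloor m/p\rfloor)\in\Z_p$, called D1
in \cite{SvS}, does not hold in this generality. For $f=X+X^{-1}$ one has $a(1)=0$,
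while one of $a(p)$ and $a(p+1)$ is non-zero.

\end{document}
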